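\documentclass[12pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin = 1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{res}[thm]{Result}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}

\title{Point sets with few tangents and the odd secant conjecture in Desarguesian planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
 Balister, Bollob\'as, F\"uredi and Thompson conjectured that a set of $q+2$ points in $\PG(2,q)$, $q$ odd, has at least $2q-2$ odd secants.
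 We prove this conjecture for every odd $q$.

 The proof has a parallel in the degree bound of Adriaensen, Sz\H onyi and Weiner for the projection functions of a multiset with few special directions.
 We project a set from each of its own points, and show that the squares of the resulting functions come from one rational function on the dual plane, whose denominator has small degree if the set has few tangents.

 The same method gives lower bounds for two other classical objects.
 A semioval which is not an oval has at least $(6q+3)/5$ points, and at least $4q/3$ points if $q > 103$.
 For odd $q \geq 5$, a non-empty set without tangents has at least $6q/5+3$ points.
\end{abstract}

\section{Introduction}

This paper is about point sets of $\PG(2,q)$ that are slightly too large to be ovals, and about how few tangents they can have.
We prove one inequality for such sets and apply it to three problems.
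The first, on odd secants, is solved completely.
For the other two, on semiovals and on sets without tangents, we obtain lower bounds that exceed the trivial ones by a constant factor.

\bigskip

Let $q$ be a prime power and $S$ a set of points of $\PG(2,q)$.
A line is a \emph{$k$-secant} if it contains exactly $k$ points of $S$.
We call it a \emph{tangent} if $k=1$, a \emph{long secant} if $k \geq 3$, and an \emph{odd secant} if $k$ is odd.
The number of tangents is denoted by $\tau(S)$, and the number of odd secants by $o(S)$.

\subsection{Odd secants}

Balister, Bollob\'as, F\"uredi and Thompson \cite{BBFT} studied how small the symmetric difference of $r$ lines of $\PG(2,q)$ can be when $q$ is odd.
In terms of codes, this is the smallest weight of a binary word that is the sum of $r$ distinct lines.
Dually, it is the minimum of $o(S)$ over the sets $S$ of size $r$.
For $r \leq q+1$, the minimum is attained by subsets of a conic.
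The first difficult case is $r = q+2$, where no arc is available.

\begin{ex}
 \label{Ex:Conic}
 Let $q$ be odd and let $S$ consist of an irreducible conic and an exterior point $R$.
 The odd secants of $S$ are the $q-1$ tangents of the conic that miss $R$, and the $q-1$ lines through $R$ that are not tangent to the conic.
 Hence $o(S) = 2q-2$.
\end{ex}

\begin{conj}[\cite{BBFT}]
 \label{Conj:BBFT}
 If $q$ is odd, then every set of $q+2$ points in $\PG(2,q)$ has at least $2q-2$ odd secants.
\end{conj}

The lower bound $\frac32(q+1)$ was proved in \cite{BBFT}.
The problem was studied further by Vandendriessche \cite{Vandendriessche} and by Csajb\'ok \cite{Csajbok}, who improved this bound.
The strongest earlier result that we know of is due to Ball and Csajb\'ok.

\begin{res}[\cite{BallCsajbok}]
 There is a constant $c$ such that for odd $q$, every set of $q+2$ points in $\PG(2,q)$ has at least $2q-c$ odd secants.
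\end{res}

We prove Conjecture \ref{Conj:BBFT}, with no restriction on the size of $q$ and without computer calculations.

\begin{thm}
 \label{Thm:Odd}
 Let $q$ be odd and let $S$ be a set of $q+2$ points in $\PG(2,q)$.
 Then $o(S) \geq 2q-2$.
\end{thm}

\subsection{Semiovals and sets without tangents}

A \emph{semioval} is a non-empty set with exactly one tangent at each of its points, see the survey of Kiss \cite{Kiss}.
The smallest semiovals are the ovals, which have $q+1$ points, and it is natural to ask for the next possible size.
Blokhuis \cite{Blokhuis} classified the semiovals of size $q+2$.
Csajb\'ok \cite{Csajbok} excluded size $q+3$ when $q>5$ and $3 \nmid q$, and obtained further restrictions for even $q$.
In the other direction, there is the following well-known construction.

\begin{ex}
 \label{Ex:Triangle}
 Let $q \geq 7$ be odd.
 The points $(0,1,-n)$, $(-n,0,1)$ and $(1,-n,0)$, where $n$ runs over the non-squares of $\FF_q$, form a semioval of size $3(q-1)/2$.
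\end{ex}

We show that ovals are followed by a gap whose length is linear in $q$.

\begin{thm}
 \label{Thm:Semioval}
 Let $S$ be a semioval in $\PG(2,q)$ which is not an oval.
 Then $|S| \geq (6q+3)/5$.
 If $q > 103$, then $|S| \geq 4q/3$.
\end{thm}

A non-empty set without tangents has at least $q+2$ points, and for even $q$ hyperovals attain this bound.
For odd $q$, the symmetric difference of two lines is an example with $2q$ points.
To our knowledge, the best general lower bound is still that of Blokhuis, Seress and Wilbrink, see also Van de Voorde \cite{VandeVoorde}.

\begin{res}[\cite{BSW}]
 If $q$ is odd, then a non-empty set without tangents in $\PG(2,q)$ has at least $q + \frac14 \sqrt{2q} + 2$ points.
\end{res}

This leaves open whether such sets can have size $q + o(q)$.
We prove that they cannot.

\begin{thm}
 \label{Thm:NoTangents}
 Let $q \geq 5$ be odd and let $S$ be a non-empty set without tangents in $\PG(2,q)$.
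 Then $|S| \geq 6q/5 + 3$.
\end{thm}

\subsection{Special directions and tangents}
 \label{Sec:Idea}

Our method has a parallel in a theorem of Adriaensen, Sz\H onyi and Weiner, which extends a result of Kiss and Somlai \cite{KissSomlai}.
Let $M$ be a multiset in $\AG(2,q)$, with $q$ a power of the prime $p$.
Its \emph{projection function} from a direction is the reduced polynomial that counts, modulo $p$, the points of $M$ on the lines in that direction.

\begin{res}[{\cite[Theorem 1.7]{ASW}}]
 If exactly $k \geq 2$ projection functions of $M$ are non-constant, then all of them have degree at most $k-2$.
\end{res}

The idea behind this result is that the projection functions are the restrictions of a single polynomial to the lines of a pencil in the dual plane.
The many lines on which this polynomial is trivial then force down its degree on the remaining ones.

Our argument has a similar shape, with a different choice of centres.
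We project $S$ from its own points, so the relevant lines of the dual plane are no longer concurrent.
A line through a centre is exceptional if it is not a $2$-secant, and the exceptional lines become the zeros and poles of a rational projection function.
The squares of these functions turn out to be restrictions of one rational function on the dual plane.
Its denominator is described by the next definition, in which $L_P$ is the line of the dual plane that corresponds to the point $P$.

\begin{df}
 An \emph{envelope} of $S$ is a non-zero homogeneous polynomial $B \in \overline{\FF}_q[X_0,X_1,X_2]$ with the following property.
 Whenever $x$ is a tangent of $S$ at a point $P$, the restriction of $B$ to $L_P$ vanishes at $x$ to order at least $2$, or vanishes identically.
 We write $b(S)$ for the smallest degree of an envelope.
\end{df}

\begin{thm}
 \label{Thm:Degree}
 Let $S$ be a set of at least $q+2$ points in $\PG(2,q)$, and put $b = b(S)$ and $\tau = \tau(S)$.
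 Then
 \[
  b(b+1) \leq 4 \tau \qquad \text{and} \qquad b \, (2q+4-|S|-b) \leq 2 \tau.
 \]
\end{thm}

The first inequality is a dimension count.
Its role is to rule out the large solutions of the second one.
For instance, if $|S| \leq 3q/2$ and $\tau = O(q)$, then together they bound $b$ by a constant.

Several ingredients are not new.
The rule that compares two projection functions on a $2$-secant is a form of Segre's lemma of tangents \cite{Segre55}, and passing from it to a curve in the dual plane is also Segre's method \cite{Segre67}.
A version of the lemma that allows both tangents and long secants is the main tool of Ball and Csajb\'ok \cite{BallCsajbok}.
Inequalities of the same shape as in Theorem \ref{Thm:Degree} drive the stability results of Sz\H onyi and Weiner \cite{SzonyiWeiner}.
What we add is the degree bound for the denominator, and the count of singular points in Section \ref{Sec:NoTangents}.

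\subsection{Structure of the paper}

Section \ref{Sec:Preliminaries} fixes the notation and collects the facts about plane curves that we need.
In Section \ref{Sec:Projection} we introduce the projection functions and prove Theorem \ref{Thm:Degree}.
Sections \ref{Sec:Odd}, \ref{Sec:Semioval} and \ref{Sec:NoTangents} contain the proofs of Theorems \ref{Thm:Odd}, \ref{Thm:Semioval} and \ref{Thm:NoTangents}, and can be read in any order.
Section \ref{Sec:Conclusion} lists some remaining questions.

\section{Preliminaries}
 \label{Sec:Preliminaries}

Let $\Pi$ be the dual plane over the algebraic closure $\overline{\FF}_q$, with coordinates $X = (X_0,X_1,X_2)$.
We identify the lines of $\PG(2,q)$ with the $\FF_q$-rational points of $\Pi$, which we simply call \emph{rational}.
For each point $P$ of $\PG(2,q)$ we fix a coordinate vector in $\FF_q^3$, also called $P$.
We write $L_P$ both for the linear form $P \cdot X$ and for the line of $\Pi$ that it defines.

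Given $S$, let $k(x)$ be the number of points of $S$ on the line $x$.
Thus $k(x)$ of the lines $L_P$ with $P \in S$ pass through the rational point $x$.
At most one of them passes through a point that is not rational.
We always write
\[
 |S| = q+2+\eps,
\]
and $t_P$ denotes the number of tangents at $P \in S$.
Counting the points of $S$ on the lines through $P$ gives
\begin{equation}
 \label{Eq:Pencil}
 t_P + \eps = \sum_{\substack{x \ni P \\ k(x) \geq 3}} (k(x)-2).
\end{equation}

\bigskip

A \emph{form} is a homogeneous polynomial over $\overline{\FF}_q$.
A \emph{rational form} on a line of $\Pi$ is a quotient of two forms on that line, and its degree is the degree of the numerator minus that of the denominator.
If it is non-zero, its degree equals its number of zeros minus its number of poles, counted with multiplicity.
If it has no poles, it is the restriction of a form.

Let $\OO_x$ be the local ring of $\Pi$ at $x$.
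When working in $\OO_x$, we dehomogenise with respect to a fixed linear form that does not vanish at $x$.
The intersection multiplicity of two forms is $I_x(A,B) = \dim \OO_x/(A,B)$.
If a curve has multiplicity $r$ at $x$, then every line through $x$ meets it there with multiplicity at least $r$, and for at most $r$ lines the inequality is strict.

\begin{res}[see \cite{Fulton, HKT}]
 \label{Res:Curves}
 \leavevmode
 \begin{enumerate}
  \item If $A$ and $B$ are coprime forms, then $\sum_x I_x(A,B) = \deg A \cdot \deg B$.
  \item If a squarefree form of degree $d$ has multiplicity $r(x)$ at $x$, then $\sum_x r(x)(r(x)-1) \leq d(d-1)$.
  \item Let $q \geq 4$. An irreducible conic of $\Pi$ has at most $q+1$ rational points, and an irreducible cubic has at most $q+1+2\sqrt q$.
 \end{enumerate}
\end{res}

Part (3) also covers curves that are not defined over $\FF_q$.
Their rational points lie on a conjugate curve, so by (1) there are at most $4$, respectively $9$, of them.

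We also need a standard interpolation lemma.

\begin{lm}
 \label{Lm:Extend}
 Let $L_1, \dots, L_m$ be distinct lines of $\Pi$, and let $g_i$ be a form of degree $d$ on $L_i$, possibly zero.
 Suppose that for every point $x$, some $\varphi \in \OO_x$ restricts to $g_i$ on each line $L_i$ through $x$.
 Then there is a form $A$ of degree $d$, possibly zero, which restricts to $g_i$ on $L_i$ for all $i$.
\end{lm}

\begin{proof}
 Suppose that $A$ has the required restrictions to $L_1, \dots, L_{i-1}$.
 Take $x \in L_i$ and the corresponding $\varphi$.
 Then $\varphi - A$ vanishes on every $L_j$ through $x$ with $j < i$, so it is divisible in $\OO_x$ by $L_1 \cdots L_{i-1}$.
 It follows that $(g_i - A)/(L_1 \cdots L_{i-1})$ has no poles on $L_i$.
 It is therefore the restriction of a form $C$, and we replace $A$ by $A + L_1 \cdots L_{i-1} C$.
\end{proof}

\section{Projection functions and envelopes}
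 \label{Sec:Projection}

In this section $q$ is any prime power and $\eps \geq 0$.

\subsection{Projecting from a point of the set}

Write $X^{(q)} = (X_0^q,X_1^q,X_2^q)$.
If $X$ lies on $L_P$, then so does $X^{(q)}$.
Hence the cross product satisfies
\[
 X \times X^{(q)} = \Lambda_P(X) \, P
\]
for some form $\Lambda_P$ of degree $q+1$ on $L_P$.
Let $x \in \FF_q^3$ represent a rational point of $L_P$, and choose $w \in \FF_q^3$ with $x \times w = P$.
Since $(x+sw) \times (x+s^qw) = (s^q-s)P$, we have
\begin{equation}
 \label{Eq:Lambda}
 \Lambda_P(x+sw) = s^q - s.
\end{equation}
So $\Lambda_P$ has a simple zero at each of the $q+1$ rational points of $L_P$, and no other zeros.

\begin{df}
 Let $F = \prod_{Q \in S} L_Q$ be the R\'edei polynomial of $S$.
 The \emph{projection function} of $S$ from $P \in S$ is the rational form
 \[
  f_P = \frac{F/L_P}{\Lambda_P}
 \]
 on the line $L_P$.
\end{df}

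\begin{lm}
 \label{Lm:Projection}
 Let $P \in S$.
 \begin{enumerate}
  \item The rational form $f_P$ has degree $\eps$.
  It has order $k(x)-2$ at every rational point $x$ of $L_P$, and it has no other zeros or poles.
  \item If $x$ is a $2$-secant containing $P$ and $Q \in S \setminus \{P\}$, then $f_P(x) = -f_Q(x) \neq 0$.
 \end{enumerate}
\end{lm}

\begin{proof}
 (1) On $L_P$, the form $F/L_P$ has degree $q+1+\eps$.
 Its zeros are rational, and its order at $x$ is $k(x)-1$.

 (2) Write $F = L_P L_Q U$, so that $U(x) \neq 0$.
 Choose $w, w' \in \FF_q^3$ with $x \times w = P$ and $x \times w' = Q$.
 Then $L_Q(x+sw) = s \det(x,w',w)$, and \eqref{Eq:Lambda} yields
 \[
  f_P(x) = -U(x) \det(x,w',w).
 \]
 In the same way, $f_Q(x) = -U(x) \det(x,w,w')$.
\end{proof}

Squaring removes the sign at the $2$-secants.
At the long secants, it raises the order of vanishing far enough that there is no compatibility condition left.

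\begin{lm}
 \label{Lm:Local}
 Let $x$ be a point of $\Pi$ which is not a tangent of $S$.
 Then there exists $\varphi_x \in \OO_x$ that restricts to $f_P^2$ on every line $L_P$ through $x$ with $P \in S$.
\end{lm}

\begin{proof}
 None of the $f_P$ has a pole at $x$, so the claim is clear if at most one of the lines passes through $x$.

 Suppose that exactly two lines $L_P$ and $L_Q$ pass through $x$, and use $u = L_P$ and $v = L_Q$ as affine coordinates.
 Then $f_P^2 = g(v)$ and $f_Q^2 = h(u)$, with $g(0) = h(0)$ by Lemma \ref{Lm:Projection} (2).
 Take $\varphi_x = g(v) + h(u) - g(0)$.

 Now suppose that $k = k(x) \geq 3$.
 On $L_P$, the quotient $f_P^2/(F/L_P)$ has order $(2k-4)-(k-1) \geq 0$ at $x$, so it is the restriction of some $\psi_P \in \OO_x$.
 Take $\varphi_x = \sum_{P \in x \cap S} \psi_P \, F/L_P$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Degree}}

The applications use the following more detailed statement.

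\begin{prop}
 \label{Prop:Structure}
 Suppose that $b = b(S) < |S|$, and put $\delta = q+2-\eps-b$.
 There exist a partition $S = T \cup E$ and coprime non-zero forms $A$ and $B$, with
 \[
  \deg B = b - |E| \qquad \text{and} \qquad \deg A = \deg B + 2\eps,
 \]
 such that the following hold.
 \begin{enumerate}
  \item If $P \in T$, then $A = B f_P^2$ on $L_P$.
  Moreover, the restriction of $B$ to $L_P$ is non-zero, and vanishes to order at least $2$ at each tangent through $P$.
  In particular, $2t_P \leq \deg B$.
  \item If $R \in E$, then $2 t_R \geq \delta$.
  \item $2 \sum_{P \in T} t_P \geq \delta \deg B$.
 \end{enumerate}
\end{prop}

\begin{proof}
 Let $B_0$ be an envelope of degree $b$.
 The poles of $f_P^2$ are double poles at the tangents through $P$, so $B_0 f_P^2$ is a form of degree $b+2\eps$ on $L_P$.
 These forms satisfy the hypothesis of Lemma \ref{Lm:Extend}.
 Indeed, a tangent lies on only one of the lines $L_P$, and at any other point $x$ we can use $B_0 \varphi_x$.
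 So there is a form $A_0$ with $A_0 = B_0 f_P^2$ on $L_P$ for all $P \in S$.
 Since $b < |S|$, some $L_P$ does not divide $B_0$, and hence $A_0 \neq 0$.

 Put $C = \gcd(A_0,B_0)$, $A = A_0/C$ and $B = B_0/C$.
 Let $T$ be the set of points $P \in S$ for which $A = B f_P^2$ on $L_P$, and let $E = S \setminus T$.
 If $P \in T$, then $L_P$ does not divide $B$, for otherwise it would divide $A$ as well.
 Also, $Bf_P^2$ has no poles.
 This proves (1).

 If $R \in E$, then $L_R$ divides $C$.
 Thus $B \prod_{R \in E} L_R$ divides $B_0$, and by (1) it is an envelope.
 The minimality of $b$ gives $\deg B = b - |E|$.
 Consequently,
 \begin{equation}
  \label{Eq:Delta}
  |T| - \deg A = |S| - b - 2\eps = \delta.
 \end{equation}
 Let $F_T = \prod_{P \in T} L_P$.
 If $x$ is not a tangent, then $A - B\varphi_x$ vanishes on every line $L_P$ through $x$ with $P \in T$.
 Therefore
 \begin{equation}
  \label{Eq:Ideal}
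  A - B \varphi_x \in F_T \, \OO_x.
 \end{equation}

 (2) Let $R \in E$.
 Then $g = A - B f_R^2$ is a non-zero rational form on $L_R$ of degree $\deg A$, with at most $2t_R$ poles.
 The restriction of $F_T$ to $L_R$ has $|T|$ zeros, and none of them is a tangent.
 By \eqref{Eq:Ideal}, the order of $g$ at each of them is at least that of $F_T$.
 Hence $\deg A \geq |T| - 2t_R$, and we apply \eqref{Eq:Delta}.

 (3) We compare $I_x(A,B)$ with $I_x(F_T,B)$ at the points $x$ of the curve $F_T$.
 If $x$ is not a tangent, then $(A,B) \subseteq (F_T,B)$ in $\OO_x$ by \eqref{Eq:Ideal}, so
 \[
  I_x(A,B) \geq I_x(F_T,B).
 \]
 If $x$ is a tangent at $P \in T$, then $I_x(F_T,B)$ is the order of $B$ along $L_P$, and the order of $A$ along $L_P$ is smaller by exactly $2$.
 In this case
 \[
  I_x(A,B) \geq \dim \OO_x/(A,B,L_P) = I_x(F_T,B) - 2.
 \]
 The form $B$ is coprime to both $A$ and $F_T$.
 Summing over $x$ and using Result \ref{Res:Curves} (1), we find
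 \[
  \deg A \cdot \deg B \geq |T| \deg B - 2 \sum_{P \in T} t_P.
 \]
 By \eqref{Eq:Delta}, this is (3).
\end{proof}

\noindent {\bf Theorem \ref{Thm:Degree}.} {\it
 Let $S$ be a set of at least $q+2$ points in $\PG(2,q)$, and put $b = b(S)$ and $\tau = \tau(S)$.
 Then $b(b+1) \leq 4 \tau$ and $b \, (2q+4-|S|-b) \leq 2 \tau$.
}

\begin{proof}
 Each tangent imposes two linear conditions on an envelope.
 The forms of degree $b-1$ make up a space of dimension $b(b+1)/2$ that contains no envelope, so $b(b+1)/2 \leq 2\tau$.

 Note that $2q+4-|S|-b = \delta$.
 If $b \geq |S|$, then $\delta \leq 0$ and there is nothing left to prove.
 Otherwise, parts (2) and (3) of Proposition \ref{Prop:Structure} add up to $2\tau \geq \delta |E| + \delta \deg B = \delta b$.
\end{proof}

\section{Sets of $q+2$ points and their odd secants}
 \label{Sec:Odd}

In this section $q$ is odd and $|S| = q+2$, so $\eps = 0$.
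We call $P \in S$ a \emph{nucleus} if $t_P = 0$.
By \eqref{Eq:Pencil}, all lines through a nucleus are $2$-secants.
Likewise, if $t_P = 1$, then $P$ lies on exactly one long secant, which is a $3$-secant.

Both parts of the next lemma are known, see \cite{BBFT} and Bichara and Korchm\'aros \cite{BK} respectively.
We include the short proofs.

\begin{lm}
 \label{Lm:Basic}
 The number $o(S)$ is divisible by $4$, and $S$ has at most two nuclei.
\end{lm}

\begin{proof}
 We have $\sum_x k(x) = |S|(q+1)$ and $\sum_x k(x)(k(x)-1) = |S|(|S|-1)$, and these numbers are equal.
 So $\sum_x k(x)(2-k(x)) = 0$.
 Modulo $4$, an odd secant contributes $1$ to this sum and any other line contributes $0$.

 If $P$ is a nucleus, then $f_P$ is a non-zero constant.
 By Lemma \ref{Lm:Projection} (2), the constants of any two nuclei are opposite.
 In odd characteristic this cannot happen for three nuclei.
\end{proof}

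\noindent {\bf Theorem \ref{Thm:Odd}.} {\it
 Let $q$ be odd and let $S$ be a set of $q+2$ points in $\PG(2,q)$.
 Then $o(S) \geq 2q-2$.
}

\begin{proof}
 Suppose that $o(S) < 2q-2$, and write $\tau = \tau(S)$ and $b = b(S)$.
 Since $4$ divides $2q-2$, Lemma \ref{Lm:Basic} gives
 \begin{equation}
  \label{Eq:Assume}
  q \leq \tau \leq o(S) \leq 2q-6.
 \end{equation}
 In particular $q \geq 7$.
 By Theorem \ref{Thm:Degree},
 \[
  b(b+1) \leq 8q-24 < q(q-1),
 \]
 so $b \leq q-2$.
 If $b \geq 4$, then $b(q+2-b) \geq 4(q-2) > 2\tau$, which contradicts Theorem \ref{Thm:Degree}.
 Hence $b \leq 3$.

 Take $T$, $E$, $A$ and $B$ as in Proposition \ref{Prop:Structure}.
 As $\deg B \leq 3$, every point of $T$ lies on at most one tangent.
 As $|T| \geq q-1 > 2$, some point of $T$ does lie on a tangent.
 So $\deg B \geq 2$, and therefore $|E| \leq 1$.

 \paragraph{Case 1: $E$ consists of one point $R$.}
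 Then $b = 3$, and $t_R \geq (q-1)/2$ by Proposition \ref{Prop:Structure} (2).
 Every long secant through $R$ contains a point of $T$, so it is a $3$-secant.
 By \eqref{Eq:Pencil} there are $t_R$ of them.
 In addition, at least $q-1$ of the $q+1$ points of $T$ lie on a tangent.
 Thus $o(S) \geq q-1+2t_R \geq 2q-2$, a contradiction.

 \paragraph{Case 2: $E$ is empty.}
 Exactly $\tau \leq q+2$ points of $S$ are not nuclei, and the $3$-secants partition them.
 So $o(S) = 4\tau/3 \geq 4q/3$, and \eqref{Eq:Assume} gives $q \geq 9$.
 In particular, there are at least three $3$-secants.
 If $b=3$, then Theorem \ref{Thm:Degree} would give $3(q-1) \leq 2(q+2)$, that is, $q \leq 7$.
 Hence $b=2$, and $A$ and $B$ are quadratic forms.

 Let $P \in S$ be a point that is not a nucleus.
 On $L_P$, the form $B$ has a double zero at the tangent through $P$, and no other zero.
 The form $A = Bf_P^2$ has a double zero at the $3$-secant through $P$.

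 At a $3$-secant, three different lines meet the conic $A$ with multiplicity $2$.
 So every $3$-secant is a singular point of $A$.
 A conic with two singular points is a double line, and hence $A = \alpha^2$ for a linear form $\alpha$.

 Next, consider the three lines $L_P$ through one $3$-secant.
 Each of them meets $B$ in a single point, and these three points are distinct.
 The conic $B$ is not irreducible, since in odd characteristic no point lies on three tangents of an irreducible conic.
 It is not a pair of distinct lines either, since the three points would then all be its singular point.
 Hence $B = \beta^2$ for a linear form $\beta$.

 It follows that $f_P = \sigma_P \, \alpha/\beta$ on $L_P$, with $\sigma_P = \pm 1$.
 Choose points $P, Q, R \in S$ on three different $3$-secants.
 Any two of them span a $2$-secant, so Lemma \ref{Lm:Projection} (2) gives
 \[
  \sigma_P = -\sigma_Q = \sigma_R = -\sigma_P.
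 \]
 This is impossible, as $q$ is odd.
\end{proof}

By Example \ref{Ex:Conic}, the bound is attained for every odd $q$.

\section{Small semiovals}
 \label{Sec:Semioval}

In this section $q$ may be even or odd.

\bigskip

\noindent {\bf Theorem \ref{Thm:Semioval}.} {\it
 Let $S$ be a semioval in $\PG(2,q)$ which is not an oval.
 Then $|S| \geq (6q+3)/5$.
 If $q > 103$, then $|S| \geq 4q/3$.
}

\begin{proof}
 Put $m = |S| = \tau(S)$ and $b = b(S)$.
 By \eqref{Eq:Pencil} we have $\eps \geq -1$, with equality only for ovals.
 So $\eps \geq 0$.
 Since $\max\{q+2, 4q/3\} \geq (6q+3)/5$ for all $q$, we may assume that $m < 4q/3$.
 This means that $q \geq 3\eps+7$.
 Writing $D = q+2-\eps$, we obtain
 \[
  D \geq 2\eps + 9 \qquad \text{and} \qquad m = D + 2\eps \leq 2D-9.
 \]
 If $b \geq D-3$, then $b(b+1) \geq (D-3)(D-2) > 8D-36 \geq 4m$.
 If $4 \leq b \leq D-4$, then $b(D-b) \geq 4D-16 > 2m$.
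 Both contradict Theorem \ref{Thm:Degree}, so $b \leq 3$.

 Apply Proposition \ref{Prop:Structure}.
 As $\delta = D-b \geq 6$ and every point lies on just one tangent, $E$ is empty.
 Thus $B$ is an envelope of degree $b$ that is not divisible by any $L_P$ with $P \in S$.
 The tangents of $S$ are $m \geq q+2$ distinct rational points of $B$.
 If one of them lies on a non-repeated linear component of $B$, then it also lies on another component, because its line $L_P$ meets $B$ there at least twice.

 If $B$ were a product of distinct linear forms, there would thus be at most three tangents.
 If $B$ had an irreducible conic or a repeated line as a component, then all tangents would lie on that component, which has at most $q+1$ rational points.
 So $B$ is an irreducible cubic.

 Now Theorem \ref{Thm:Degree} gives $3(2q+1-m) \leq 2m$, that is, $m \geq (6q+3)/5$.
 On the other hand, $m \leq q+1+2\sqrt q$ by Result \ref{Res:Curves} (3).
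 Together these imply $q-2 \leq 10 \sqrt q$, and hence $q \leq 103$.
\end{proof}

\section{Sets without tangents}
 \label{Sec:NoTangents}

Let $q$ be odd and let $S$ be a non-empty set without tangents.
Then $\eps \geq 0$ by \eqref{Eq:Pencil}, and $b(S) = 0$.
Proposition \ref{Prop:Structure} provides a form $G$ of degree $2\eps$ with
\[
 G = f_P^2 \quad \text{on } L_P \quad \text{for all } P \in S.
\]
Write $G = H^2 G_0$ with $G_0$ squarefree, and put $d = \deg G_0$.
By Lemma \ref{Lm:Projection} (1), the curve $G$ meets $L_P$ only in long secants $x$, and there
\begin{equation}
 \label{Eq:Order}
 2 I_x(H,L_P) + I_x(G_0,L_P) = 2k(x)-4.
\end{equation}
We first show that a long secant on $G_0$ is a singular point of $G_0$, in a quantitative form.

\begin{lm}
 \label{Lm:Singular}
 Let $x$ be a $k$-secant, $k \geq 3$, at which $G_0$ has multiplicity $r \geq 1$.
 Put $j = \sum_{P \in x \cap S} I_x(G_0,L_P)$.
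 Then
 \[
  j^2 \leq 6 \, k(k-2) \, r(r-1).
 \]
\end{lm}

\begin{proof}
 Let $h \geq 0$ be the multiplicity of $H$ at $x$.
 By \eqref{Eq:Order}, every $P \in x \cap S$ satisfies
 \begin{equation}
  \label{Eq:Sandwich}
  r \leq I_x(G_0,L_P) \leq 2(k-2-h).
 \end{equation}

 First suppose that $h + r < k$.
 Then one of the $k$ lines $L_P$ through $x$ meets $H$ and $G_0$ with multiplicities exactly $h$ and $r$.
 So $r = 2(k-2-h)$ by \eqref{Eq:Order}.
 In particular $r \geq 2$, and \eqref{Eq:Sandwich} shows that $j = kr$.
 The claim follows from $k \leq 3(k-2)$ and $r \leq 2(r-1)$.

 Now suppose that $h + r \geq k$, and put $\mu = \min\{k,r\} - 2$.
 By \eqref{Eq:Sandwich}, we have $1 \leq I_x(G_0,L_P) \leq 2\mu$ for each $P$, so $j \leq 2k\mu$.
 Since $\mu \leq k-2$, we have $k\mu \leq (k-2)(\mu+2) \leq (k-2)r$.
 As also $\mu \leq r-1$, we conclude that $j^2 \leq 4 k \cdot k\mu \cdot \mu \leq 4k(k-2)r(r-1)$.
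\end{proof}

\noindent {\bf Theorem \ref{Thm:NoTangents}.} {\it
 Let $q \geq 5$ be odd and let $S$ be a non-empty set without tangents in $\PG(2,q)$.
 Then $|S| \geq 6q/5 + 3$.
}

\begin{proof}
 We must show that $\eps \geq (q+5)/5$, so we may assume that $\eps \leq q$.

 \paragraph{Case 1: $d = 0$.}
 We may take $G_0 = 1$.
 Then $f_P = \sigma_P H$ on $L_P$, with $\sigma_P = \pm 1$.
 By Lemma \ref{Lm:Projection} (2), the two points of $S$ on a $2$-secant have opposite signs.
 By \eqref{Eq:Pencil}, every point of $S$ lies on at least $q+1-\eps > 0$ lines that are $2$-secants.
 So each sign occurs at least $q+1-\eps$ times, and $q+2+\eps \geq 2(q+1-\eps)$.
 Hence $\eps \geq \lceil q/3 \rceil$, which is at least $(q+5)/5$ for odd $q \geq 5$.

 \paragraph{Case 2: $d > 0$.}
 Let $Z$ be the set of long secants that lie on $G_0$.
 For $x \in Z$, define $r(x)$ and $j(x)$ as in Lemma \ref{Lm:Singular}.
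 Each line $L_P$ with $P \in S$ meets $G_0$ only in points of $Z$, with total multiplicity $d$.
 Together with \eqref{Eq:Pencil} and Result \ref{Res:Curves} (2), this gives
 \[
  \sum_{x \in Z} j(x) = d \, |S|, \qquad
  \sum_{x \in Z} k(x)(k(x)-2) \leq \eps \, |S|, \qquad
  \sum_{x \in Z} r(x)(r(x)-1) \leq d(d-1).
 \]
 By Lemma \ref{Lm:Singular} and the Cauchy--Schwarz inequality,
 \[
  d^2 |S|^2 \leq 6 \, \eps \, |S| \, d(d-1).
 \]
 Since $d \leq 2\eps$, we obtain $|S| \leq 6\eps(1-1/d) \leq 6\eps-3$.
 Substituting $|S| = q+2+\eps$ gives $5\eps \geq q+5$.
\end{proof}

\section{Conclusion and open problems}
 \label{Sec:Conclusion}

Viewing the projections of a set as restrictions of one function on the dual plane turns a shortage of tangents into an envelope of small degree.
For a counterexample to Conjecture \ref{Conj:BBFT}, this degree would be at most $3$, which left only two cases to exclude.
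For semiovals and sets without tangents, the method gives a gap above $q$ of the correct linear order, but we do not claim that the constants are optimal.

\bigskip

The following questions remain.
\begin{enumerate}
 \item Is Example \ref{Ex:Conic} the only set of $q+2$ points with $2q-2$ odd secants when $q$ is large?
 Our argument would have to be extended to envelopes of degree $4$.
 \item Does every semioval other than an oval have at least $3(q-1)/2$ points, as in Example \ref{Ex:Triangle}?
 For large $q$, the argument of Section \ref{Sec:Semioval} shows that a smaller one would have $b(S) \in \{4,5\}$.
 \item What is the best constant in Theorem \ref{Thm:NoTangents}?
 The factor $6$ in Lemma \ref{Lm:Singular} is needed only when $k=3$ and $r=2$, so an improvement would follow from a better bound on the number of double points of $G_0$ that are $3$-secants.
\end{enumerate}

\end{document}
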